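\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\llll}{\mathcal{L}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\xx}{\mathfrak{X}}
\newcommand{\yy}{\mathfrak{Y}}
\newcommand{\zz}{\mathfrak{Z}}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[The isomorphism problem for HI spaces]{On the isomorphism problem for hereditarily indecomposable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo the strictly singular operators, the operators between two hereditarily indecomposable (HI) spaces form a space of dimension at most four. We study how hard it is to decide whether two such spaces are isomorphic, and find that the answer depends on reflexivity. Every separable reflexive HI space has a Borel isomorphism class, and isomorphism is a Borel relation on every Borel class of such spaces. On the other hand, there is an HI space with separable dual such that isomorphism between its subspaces is a complete analytic equivalence relation. Thus the subspaces of a single HI space can be as hard to classify as all separable Banach spaces.
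\end{abstract}

\maketitle


\section{Introduction}

A Banach space is \textit{hereditarily indecomposable} (HI) if no two of its subspaces form a topological direct sum. (Unless the context indicates otherwise, Banach spaces are real and infinite-dimensional, their subspaces are closed and infinite-dimensional, and operators are bounded and linear.) The first example, which is reflexive, is due to W. T. Gowers and B. Maurey \cite{GM}. The theory of these spaces is governed by the \textit{strictly singular} operators, that is, the operators which are bounded below on no subspace. By a theorem of V. Ferenczi \cite{Fe}, if $X$ and $Y$ are HI, then the space $\sss\sss(X,Y)$ of strictly singular operators has codimension at most four in $\llll(X,Y)$.

So there are very few candidates for an isomorphism between two HI spaces, and one may ask whether this makes HI spaces easier to classify than general ones. The question has a precise meaning in B. Bossard's standard Borel space $\sbs$ of separable Banach spaces \cite{Bos}. V. Ferenczi, A. Louveau and C. Rosendal \cite{FLR} proved that isomorphism on $\sbs$ is a \textit{complete analytic equivalence relation}: every analytic equivalence relation is its inverse image under a Borel map. Even a single isomorphism class $\langle X\rangle=\{Y\in\sbs: Y\cong X\}$ may fail to be Borel, and the problem of finding the spaces for which it is Borel goes back to \cite{Bos}. For instance, $\langle\ell_p\rangle$ is Borel for $1<p<+\infty$ (see \cite{Go,GS}), while $\langle c_0\rangle$ is not \cite{Ku}. For HI spaces there is a lower bound, due to Rosendal \cite{Ro}: the relation $E_0$ of eventual equality is Borel reducible to isomorphism between the subspaces of any separable HI space.

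We approach the question through the complexity of $\sss\sss(X,Y)$. In the strong operator topology this set is co-analytic. K. Beanland and P. Dodos \cite{BD} showed that it can be non-Borel even when the ordinal rank $\varrho$ of \cite{ADST} is bounded on it, and Beanland \cite{Be} showed that it is Borel when $X$ is HI. The latter fact does not settle our question, since the existence of an isomorphism still involves a quantifier over all operators. Such a quantifier can be removed by compactness, which is available in the \emph{weak} operator topology.

\begin{thm} \label{t1}
Let $X$ and $Y$ be separable Banach spaces such that $Y$ is reflexive and $\sss\sss(X,Y)$ has finite codimension in $\llll(X,Y)$. Then for every $J\subseteq\mathbb{Z}\cup\{-\infty\}$ the set of upper semi-Fredholm operators from $X$ to $Y$ with index in $J$ is $\sigma$-compact in the weak operator topology.

In particular, if $X$ and $Y$ are separable HI spaces and $Y$ is reflexive, then $\sss\sss(X,Y)$ is $G_\delta$ in the weak operator topology.
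\end{thm}

This leads to our first main result.

\begin{thm} \label{t2}
The following hold.
\begin{enumerate}
\item[(i)] Let $X$ be a separable reflexive space which is HI or, more generally, is such that $\sss\sss(X,X)$ has finite codimension in $\llll(X,X)$. Then $\langle X\rangle$ and $\langle X^*\rangle$ are Borel subsets of $\sbs$.
\item[(ii)] Isomorphism and isomorphic embeddability are Borel relations on every Borel subset of $\sbs$ consisting of reflexive HI spaces.
\end{enumerate}
\end{thm}

Part (ii) applies to the set of all subspaces of a separable reflexive HI space. This rules out the possibility, mentioned in \cite{OR}, that isomorphism is complete analytic on the subspaces of every non-Hilbertian separable space. Part (i) shows that spaces with a Borel isomorphism class are abundant.

\begin{cor} \label{c3}
Every separable reflexive space is a quotient of a separable reflexive space with a Borel isomorphism class, and it also embeds into such a space.
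\end{cor}

Our second main result shows that without reflexivity the scarcity of operators places no restriction at all on the isomorphism relation.

\begin{thm} \label{t4}
Let $E$ be an analytic equivalence relation on $2^\nn$. There exist an HI space $\xx$ with separable dual and a Borel map $\alpha\mapsto X_\alpha$ from $2^\nn$ to the subspaces of $\xx$ with the following properties.
\begin{enumerate}
\item[(i)] If $(\alpha,\beta)\in E$, then there is a finitely strictly singular operator $S$ on $\xx$ with $S^2=0$ such that the automorphism $I+S$ maps $X_\alpha$ onto $X_\beta$.
\item[(ii)] If $(\alpha,\beta)\notin E$, then every operator from $X_\alpha$ to $X_\beta$ is strictly singular.
\end{enumerate}
If $E$ is $K_\sigma$, then $\xx$ can be chosen to be reflexive.
\end{thm}

Finitely strictly singular operators have the least possible rank, $\varrho=1$. Taking for $E$ a complete analytic equivalence relation, or an analytic equivalence relation with a non-Borel class, we obtain the following.

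\begin{cor} \label{c5}
There is an HI space with separable dual such that isomorphism between its subspaces is a complete analytic equivalence relation. There is also an HI space with separable dual whose isomorphism class is not Borel.
\end{cor}

The last assertion of Theorem \ref{t4} is close to optimal: if $\xx$ is reflexive, then $E$ must be the inverse image of a $K_\sigma$ relation under a Borel map (Proposition \ref{pks}). We do not determine the exact position of isomorphism of reflexive HI spaces among the Borel equivalence relations.

The proof of Theorem \ref{t4} treats $E$ as a graph. The space $\xx$ has vectors for the vertices and vectors for the edges, and the operator $I+S$ moves a vertex along an edge. Conversely, from an operator $X_\alpha\to X_\beta$ which is not strictly singular we extract a finite signed measure on the edges whose boundary is a non-zero multiple of $\delta_\beta-\delta_\alpha$. The HI property comes from the interpolation method of S. A. Argyros and V. Felouzis \cite{AF}, which extends that of \cite{DFJP}. Their HI sum is used only through the statement quoted in \S 2.4. In place of norm estimates in that sum we use an ordinal index argument in the manner of J. Bourgain \cite{Bou}. The idea of distinguishing spaces by sequences placed along the branches of a tree is familiar from \cite{Bos,FLR}.

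In \S 2 we collect the results that we quote. Theorems \ref{t1} and \ref{t2} are proved in \S 3 and \S 4. The space $\xx$ is constructed in \S 5, and the proof of Theorem \ref{t4} is completed in \S 6.


\section{Background material}

We refer to \cite{LT} and \cite{Ke} for unexplained terminology. We write $\nn=\{1,2,\dots\}$ and $\Delta=2^\nn$. For $\alpha\in\Delta$, the initial segment of $\alpha$ of length $l$ is $\alpha|l$. The notation $r\sqsubseteq s$ means that $r$ is an initial segment of $s$, and $[r]=\{\alpha\in\Delta:r\sqsubseteq\alpha\}$. The strong and the weak operator topologies are abbreviated as SOT and WOT. The symbol $\ex$ denotes the average over all choices of signs $\ee_j=\pm1$.

\subsection{Semi-Fredholm operators}

An operator is \textit{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. The set of these operators is denoted by $\Phi_+(X,Y)$, and $\ind U=\dim\ker U-\dim Y/U(X)$. The set $\Phi_+(X,Y)$ is norm open, the index is locally constant on it, and it is stable under the addition of strictly singular operators \cite{Ka}.

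Let $(x_j^*)$ be a sequence in $X^*$ which separates the points of $X$. Denote by $\Psi_m$ the set of all $U\in\llll(X,Y)$ such that
\begin{equation} \label{epsi}
\|Ux\|+\sum_{j=1}^m|x_j^*(x)|\geq \frac{\|x\|}{m} \quad\text{for every } x\in X.
\end{equation}

\begin{fact} \label{fpsi}
The sets $\Psi_m$ are SOT-closed, and they increase to $\Phi_+(X,Y)$. Every norm compact subset of $\Phi_+(X,Y)$ is contained in one of them.
\end{fact}

\begin{proof}
An operator in $\Psi_m$ is bounded below on a subspace of finite codimension. Conversely, if $U\in\Phi_+(X,Y)$ and $x_1^*,\dots,x_m^*$ separate the points of $\ker U$, then $x\mapsto(Ux,x_1^*(x),\dots,x_m^*(x))$ is bounded below. The last assertion holds because $\Psi_m$ lies in the norm interior of $\Psi_{2m}$.
\end{proof}

\begin{fact} \label{fhi}
Let $X$ and $Y$ be HI spaces. Then $\Phi_+(X,Y)$ is the complement of $\sss\sss(X,Y)$, and $\sss\sss(X,Y)$ has codimension at most four in $\llll(X,Y)$.
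\end{fact}

\begin{proof}
If $U\notin\Phi_+(X,Y)$, then for every $\ee>0$ it has norm at most $\ee$ on some subspace. Every other subspace of $X$ contains unit vectors arbitrarily close to this one, so $U$ is strictly singular. If some operator from $X$ to $Y$ is not strictly singular, it follows that a subspace $X_0$ of finite codimension in $X$ embeds into $Y$. Then $\llll(X_0,Y)/\sss\sss(X_0,Y)$ has dimension at most four by \cite{Fe}, and an operator on $X$ is strictly singular as soon as its restriction to $X_0$ is.
\end{proof}

An operator $S$ is \textit{finitely strictly singular} if for every $\ee>0$ there is $n$ such that every $n$-dimensional subspace contains a unit vector $x$ with $\|Sx\|\leq\ee$. These operators form an operator ideal. By a result of V. Milman, it contains the inclusion of $\ell_p$ into $\ell_q$ for $p<q$ (see \cite{SSTT}).

\subsection{Borel sets and functions of the first class}

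We take $\sbs$ to be the set of subspaces of $C[0,1]$ with the Effros--Borel structure. There are Borel maps $d_n:\sbs\to C[0,1]$ such that $\{d_n(X):n\in\nn\}$ is a dense subset of the unit ball $B_X$ for every $X$. The next fact is due to Arsenin, Kunugui and Saint Raymond; see \cite[18.18, 28.8 and 35.46]{Ke}.

\begin{fact} \label{fak}
Let $A$ be a standard Borel space, $\Omega$ a Polish space and $\ppp\subseteq A\times\Omega$ a Borel set whose sections $\ppp_a$ are $\sigma$-compact. Then the projection of $\ppp$ to $A$ is Borel. Moreover, there are Borel maps $K_n$ from $A$ to the hyperspace of compact subsets of $\Omega$ such that $\ppp_a=\bigcup_nK_n(a)$ for every $a\in A$.
\end{fact}

We use Baire's theorem (see \cite[\S 24.B]{Ke}) in the following form. A bounded real function $f$ on a compact metrizable space is of the first Baire class unless there are a non-empty closed set $F$ and reals $a<b$ such that $F\cap\{f<a\}$ and $F\cap\{f>b\}$ are both dense in $F$.

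\subsection{Trees and Schreier families}

A tree $T$ of finite sequences from a Polish space $\Omega$ is \textit{closed} if $T\cap\Omega^n$ is closed for every $n$. If such a tree has no infinite branch, then its order $o(T)$ is countable (see \cite{Bou} or \cite[31.1]{Ke}).

The Schreier families $\sss_\xi$ $(1\leq\xi<\omega_1)$ of \cite{AA} consist of finite subsets of $\nn$. They are closed under taking subsets and are compact in $2^\nn$. Viewed as a tree of increasing sequences, $\sss_\xi$ has order at least $\omega^\xi$.

\subsection{HI sums}

Argyros and Felouzis constructed an HI sum of an arbitrary sequence of separable spaces \cite[\S 6]{AF}; see also \cite{AD}. We need the case where every summand is $C[0,1]$.

\begin{thm}[\cite{AF}] \label{taf}
There is a Banach space $\zz$ with a bimonotone, shrinking and boundedly complete Schauder decomposition $(Z_k)$ such that each $Z_k$ is isometric to $C[0,1]$, and every sequence of non-zero successive blocks with respect to $(Z_k)$ spans an HI space.
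\end{thm}

We fix this space and denote by $P_k$ the natural projection onto $Z_1\oplus\dots\oplus Z_k$.


\section{Proof of Theorem \ref{t1}}

By Fact \ref{fhi}, the second assertion follows from the first. Write $\llll=\llll(X,Y)$ and $\Phi_+=\Phi_+(X,Y)$. We may assume that $\Phi_+\neq\varnothing$. The unit ball $B$ of $\llll$ is Polish in the SOT and compact metrizable in the WOT. Consider the perturbation class
\[ \Pi=\{S\in\llll: U+S\in\Phi_+ \text{ for every } U\in\Phi_+\}. \]
It is a linear subspace containing $\sss\sss(X,Y)$, and so it is closed and of finite codimension. Let $q:\llll\to\llll/\Pi$ be the quotient map. The set $O=q(\Phi_+)$ is open and $\Phi_+=q^{-1}(O)$.

\begin{claim} \label{ccover}
For every $0<\ee<1$ the ball $B$ is a countable union of SOT-closed sets whose images under $q$ have diameter at most $2\ee$.
\end{claim}

\begin{proof}
Let $d\in\llll/\Pi$ be non-zero. By the definition of $\Pi$, there is $a\in O$ with $a+d\notin O$. Fix a compact neighborhood of $a$ inside $O$. If $d'$ is close to $d$, then $a'=a+d-d'$ belongs to this neighborhood and $a'+d'\notin O$. By compactness, there is therefore a compact set $K\subseteq O$ such that
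\[ K+d\not\subseteq O \quad\text{whenever } \ee\leq\|d\|\leq2. \]
Choose $\delta>0$ such that $K+d\subseteq O$ whenever $\|d\|<\delta$. For $b\in q(B)$ put
\[ C_b=\{U\in B: K+q(U)-b\subseteq O\}. \]
Every $U\in C_b$ satisfies $\|q(U)-b\|<\ee$, and every $U\in B$ with $\|q(U)-b\|<\delta$ belongs to $C_b$. In particular, finitely many of these sets cover $B$.

Let $\rho$ be a linear right inverse of $q$. An operator $U\in B$ belongs to $C_b$ exactly when the norm compact set $U+\rho(K-b)$ is contained in $\Phi_+$. By Fact \ref{fpsi},
\[ C_b=\bigcup_{m}\ \bigcap_{a\in K}\{U\in B: U+\rho(a-b)\in\Psi_m\}, \]
which is a countable union of SOT-closed sets.
\end{proof}

Convexity now allows us to pass to the weak operator topology.

\begin{claim} \label{cbaire}
The map $q:(B,\mathrm{WOT})\to\llll/\Pi$ is of the first Baire class.
\end{claim}

\begin{proof}
It is enough to consider $f=\lambda\circ q$, where $\lambda$ is a linear functional on $\llll/\Pi$. Suppose that there are a non-empty WOT-closed set $F\subseteq B$ and reals $a<b$ such that $F\cap\{f<a\}$ and $F\cap\{f>b\}$ are WOT-dense in $F$. Let $C$ be the WOT-closed convex hull of $F$. The sets $C\cap\{f<a\}$ and $C\cap\{f>b\}$ are convex and their WOT-closures contain $F$. Hence they are WOT-dense in $C$. The two operator topologies have the same continuous linear functionals, so both sets are also SOT-dense in $C$.

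Now $(C,\mathrm{SOT})$ is Polish. By Claim \ref{ccover} and the Baire category theorem, $f$ has oscillation less than $b-a$ on some non-empty relatively SOT-open subset of $C$. This is a contradiction.
\end{proof}

Let $\Phi_J=\{U\in\Phi_+:\ind U\in J\}$. This set is norm open. If $U\in\Phi_+$ and $S\in\Pi$, then the index of $U+tS$ does not depend on $t\in\rr$. Therefore $\Phi_J$ is the inverse image under $q$ of an open set. By Claim \ref{cbaire}, the set $\Phi_J\cap B$ is $F_\sigma$ in the compact space $(B,\mathrm{WOT})$. Since $\Phi_J=\bigcup_n n(\Phi_J\cap B)$, Theorem \ref{t1} follows.


\section{Proof of Theorem \ref{t2}}

Fix a dense sequence $(t_j)$ in $[0,1]$. For $X,Y\in\sbs$ and $U\in\llll(X,Y)$ let
\[ \widehat U=\big( (Ud_n(X))(t_j)\big)_{n,j}\in\rr^{\nn\times\nn}. \]
For fixed $X$ and $Y$ the map $U\mapsto\widehat U$ is one-to-one and WOT-continuous. Let $\ppp$ be the set of all triples $(X,Y,\widehat U)$ with $U\in\Phi_+(X,Y)$. Let $\ppp^{0}$ and $\ppp^{-}$ be the subsets defined by the conditions $\ind U=0$ and $\ind U\leq0$ respectively.

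\begin{lem} \label{lcode}
The sets $\ppp$, $\ppp^{0}$ and $\ppp^{-}$ are Borel. The projections of $\ppp^{0}$ and $\ppp^{-}$ to $\sbs\times\sbs$ are the relations of isomorphism and of isomorphic embeddability.
\end{lem}

\begin{proof}
Let $\mathcal{O}$ be the set of triples $(X,Y,(y_n))\in\sbs\times\sbs\times C[0,1]^\nn$ such that $d_n(X)\mapsto y_n$ extends to an operator $U:X\to Y$. Quantifying over rational linear combinations, we see that $\mathcal{O}$ is Borel. In the same way, the following conditions are Borel on $\mathcal{O}$: that $U$ is bounded below, that $U$ has dense range, and that $U$ satisfies (\ref{epsi}) for some $m$, with $x_j^*(x)=x(t_j)$.

Consider the countably many finite rank operators of the form
\[ Rx=\sum_{p=1}^k x(t_{j_p})\,d_{n_p}(Y) \qquad (k\geq 0). \]
For each choice of the indices, $U\mapsto U+R$ is a Borel map of $\mathcal{O}$ into itself. Suppose that $U\in\Phi_+(X,Y)$ and $\ind U\leq0$, and let $k=\dim\ker U$. Choose the indices so that the evaluations at the points $t_{j_p}$ separate the points of $\ker U$ and the vectors $d_{n_p}(Y)$ are linearly independent modulo $U(X)$. Then $U+R$ is one-to-one and has the same index as $U$.

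Consequently, $U$ is upper semi-Fredholm of index at most $0$ if and only if some $U+R$ is an isomorphic embedding, and it is Fredholm of index $0$ if and only if some $U+R$ is an isomorphism onto $Y$. This identifies the two projections. It also shows that our three sets are images of Borel subsets of $\mathcal{O}$ under the one-to-one Borel map $(X,Y,(y_n))\mapsto(X,Y,(y_n(t_j)))$. They are therefore Borel \cite[\S 15.A]{Ke}.
\end{proof}

Let $X$ be as in part (i), regarded as a member of $\sbs$. The section of $\ppp^0$ at $(X,Y)$ is empty unless $Y\cong X$, and in that case it is $\sigma$-compact by Theorem \ref{t1}. By Fact \ref{fak}, the class $\langle X\rangle$ is Borel. If $Y\cong X^*$, then taking adjoints is a WOT-homeomorphism from $\llll(X^*,Y)$ onto $\llll(Y^*,X)$ under which the Fredholm operators of index $0$ correspond. So the same argument applies to $\langle X^*\rangle$.

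If $X$ and $Y$ are reflexive HI spaces, then the sections of $\ppp$, $\ppp^0$ and $\ppp^-$ at $(X,Y)$ are $\sigma$-compact, by Fact \ref{fhi} and Theorem \ref{t1}. Part (ii) now follows from Fact \ref{fak} and Lemma \ref{lcode}. This proves Theorem \ref{t2}.

\begin{proof}[Proof of Corollary \ref{c3}]
By a theorem of S. A. Argyros and Th. Raikoftsalis \cite{AR}, every separable reflexive space is a quotient of a separable reflexive HI space. Apply this to the given space and to its dual, and use Theorem \ref{t2}(i).
\end{proof}

Inside a fixed space the argument gives more.

\begin{prop} \label{pks}
Let $Z\in\sbs$ be a reflexive HI space. There are a $K_\sigma$ relation $\mathcal{R}$ on a compact metrizable space and a Borel map $h$ from the subspaces of $Z$ into that space such that $\llll(X,Y)\neq\sss\sss(X,Y)$ if and only if $(h(X),h(Y))\in\mathcal{R}$.
\end{prop}

\begin{proof}
Let $\Omega=[-1,1]^{\nn\times\nn}$ and note that $\widehat U\in\Omega$ if and only if $\|U\|\leq1$. By Fact \ref{fak}, there are compact sets $K_n(X)\subseteq\Omega$, depending in a Borel way on $X\subseteq Z$, whose union is $\{\widehat U:U\in\Phi_+(X,Z),\ \|U\|\leq1\}$. For $Y\subseteq Z$ let $L(Y)$ be the set of all matrices $(y_n(t_j))$ with $y_n\in B_Y$. This set is compact, because $Y$ is reflexive, and the maps $d_n$ show that it is a Borel function of $Y$. By Fact \ref{fhi}, we have $\llll(X,Y)\neq\sss\sss(X,Y)$ if and only if $K_n(X)\cap L(Y)\neq\varnothing$ for some $n$. Having non-empty intersection is a closed condition on pairs of compact sets. So we may take $h(X)=\big(L(X),(K_n(X))_n\big)$.
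\end{proof}


\section{The space $\xx$}

We first choose an ordinal, then define the space, and finally study a class of sequences which remember a point of $\Delta$.

\subsection{The choice of an ordinal}

\begin{lem} \label{lord}
There is a countable ordinal $\xi\geq1$ for which the following is impossible: $(x_j)$ and $(y_j)$ are bounded sequences in $\zz$ and $c_0$ respectively, $\delta>0$, and
\begin{equation} \label{eord}
\begin{split}
\Big\|\sum_{j\in F}c_jx_j\Big\|&\geq\delta\sum_{j\in F}|c_j|,\\
\Big\|P_k\sum_{j\in F}c_jx_j\Big\|&\leq 8^{k+1}\Big(\Big\|\sum_{j\in F}c_jy_j\Big\|+\sum_{j\in F}2^{-j}|c_j|\Big)
\end{split}
\end{equation}
for every $F\in\sss_\xi$, every $k\in\nn$ and all reals $c_j$.
\end{lem}

\begin{proof}
Let $T_m$ be the tree of all finite sequences $(x_j,y_j)_{j=1}^n$ in $B_{\zz}\times B_{c_0}$ which satisfy (\ref{eord}) with $F=\{1,\dots,n\}$ and $\delta=1/m$, for all $k$ and all $c_j$. It is closed. Suppose that it has an infinite branch $(x_j,y_j)$. Since $c_0$ does not contain $\ell_1$, there are successive finite sets $F_n$ and reals $c_j$ with $\sum_{j\in F_n}|c_j|=1$ and $\sum_{j\in F_n}c_jy_j\to0$. The vectors $b_n=\sum_{j\in F_n}c_jx_j$ are equivalent to the unit vector basis of $\ell_1$, and $P_kb_n\to0$ for every $k$. So a subsequence of $(b_n)$ is equivalent to a block sequence of $\zz$, which contradicts Theorem \ref{taf}.

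Hence there is a countable $\xi\geq 1$ with $\omega^\xi>o(T_m)$ for every $m$. Suppose that sequences as in the statement exist. Multiplying both by a small constant, we may assume that they lie in the unit balls and that $\delta=1/m$. Then $\{j_1<\dots<j_n\}\mapsto(x_{j_p},y_{j_p})_{p=1}^n$ is a strictly monotone map from $\sss_\xi$ into $T_m$, since $2^{-j_p}\leq2^{-p}$. This gives $o(T_m)\geq\omega^\xi$, a contradiction.
\end{proof}

We fix such an ordinal $\xi$.

\subsection{Notation}

Let $E$ be an analytic equivalence relation on $\Delta$. The set $\Delta_\infty$ of sequences with infinitely many $1$'s is homeomorphic to $\nn^\nn$. So we may fix a relatively closed subset $G$ of $\Delta\times\Delta\times\Delta_\infty$ whose projection to $\Delta\times\Delta$ is $E$. If $E$ is the union of compact sets $E_m$ $(m\in\nn)$, we take
\begin{equation} \label{eks}
G=\bigcup_m E_m\times\{0^{m-1}111\dots\}.
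\end{equation}
For $z\in\Delta_\infty$ let $z[l]$ be the initial segment of $z$ which ends at its $l$-th $1$. Its length is at least $l$.

Let $V$ be the vector space with the following Hamel basis. For every $(i,l)\in\nn^2$ the basis contains
\begin{enumerate}
\item[(a)] one vector $u_{i,l}(\gamma)$ for each value of $\gamma|l$, where $\gamma\in\Delta$, and
\item[(b)] one vector $w_{i,l}(\tau)$ for each value of $(\alpha|l,\beta|l,z[l])$, where $\tau=(\alpha,\beta,z)\in G$ and $z$ has a $1$ among its first $i+l$ coordinates.
\end{enumerate}
These vectors form the \textit{cell} $(i,l)$. If $\tau\in G$ and $z$ begins with $i+l$ zeros, we set $w_{i,l}(\tau)=0$. For a given $\tau$ this happens for only finitely many cells. The purpose of this convention is to make every cell finite when $G$ is given by (\ref{eks}).

Call a subset of $\Delta$ or of $\Delta^3$ an \textit{$l$-set} if membership in it depends only on the first $l$ coordinates of each component. Let $A\subseteq\Delta$ and $B\subseteq\Delta^3$ be $l$-sets, and let $r$ be a finite, possibly empty, binary sequence. We define linear functionals on $V$ by prescribing the values
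\[ \mu_{i,l}^A\big(u_{i,l}(\gamma)\big)=\mathbf{1}_A(\gamma), \qquad
\nu_{i,l}^{B,r}\big(w_{i,l}(\tau)\big)=
\begin{cases} 1 & \text{if } \tau\in B \text{ and } r\sqsubseteq z[l],\\ 0&\text{otherwise}\end{cases} \]
on the basis vectors of the indicated form, and the value $0$ on all other basis vectors. We write $\nu_{i,l}^B$ when $r$ is empty, and we set $a_{i,l}=\mu_{i,l}^\Delta$. Let $\kk_0$ be the set of all these functionals, and let
\[ \kk_1=\Big\{\sum_{i\in F}\pm a_{i,l_i}: F\in\sss_\xi \text{ and } l_i\in\nn \text{ for } i\in F\Big\}, \qquad \kk=\kk_0\cup\kk_1. \]

Each basis vector is annihilated by all but finitely many members of $\kk_0$. Together with the properties of $\sss_\xi$, this shows that the countable set $\kk$ is compact in the topology of pointwise convergence. Let $\yy$ be the completion of $V$ under the norm $\|x\|_{\yy}=\max_{g\in\kk}|g(x)|$. It is a subspace of $C(\kk)$. Hence $\yy^*$ is separable, and every subspace of $\yy$ contains $c_0$ \cite{PS}. For $x\in\yy$ we put
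\[ Qx=\big(g(x)\big)_{g\in\kk_0}\in c_0(\kk_0) \quad\text{and}\quad |x|_\xi=\sup_{g\in\kk_1}|g(x)|, \]
so that $\|x\|_\yy=\max\{\|Qx\|,|x|_\xi\}$.

\subsection{Definition and basic properties}

Enumerate the non-empty finite binary sequences as $s_1,s_2,\dots$ and put $N_{s_j}=2^{4^j}$. Each $N_s$ is a power of $16$. If $s\neq s'$, then either $N_{s'}\leq N_s^{1/4}$ or $N_{s'}\geq N_s^4$. A \textit{generator} is a vector of $V$ of one of the following two kinds.
\begin{enumerate}
\item[(G1)] $N_s^{-1/2}\sum_{l\in F}\pm u_{i,l}(\gamma)$, where $i\in\nn$, $\gamma\in\Delta$, $s\sqsubseteq\gamma$ and $|F|\leq N_s$. We call $s$ the \textit{label} of the generator.
\item[(G2)] A finite sum $\sum_{i,l}c_{i,l}\,w_{i,l}(\tau)$, where $\tau\in G$ and $\sum|c_{i,l}|^3\leq1$.
\end{enumerate}
A generator has at most one non-zero coordinate in each cell, and its coordinates have $\ell_3$-norm at most $1$. For the first kind, the $\ell_2$-norm is at most $1$ and only one index $i$ occurs.

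Let $W$ be the absolutely convex hull of the generators. Then $W\subseteq B_\yy$ and $W$ spans $V$. Let $\|\cdot\|_k$ be the Minkowski gauge of $2^kW+8^{-k}B_\yy$, which is an equivalent norm on $\yy$, and fix linear isometric embeddings $J_k:(\yy,\|\cdot\|_k)\to Z_k$. For $x\in W$ we have $\|x\|_k\leq2^{-k}$, so $\sum_kJ_kx$ converges in $\zz$ to a vector of norm at most $1$.

\begin{defn}
The space $\xx$ is the closure of $\{\sum_kJ_kx:x\in V\}$ in $\zz$.
\end{defn}

Every member of $\xx$ has the form $\sum_kJ_kx$ for a unique $x\in\yy$, and we identify it with $x$. Thus $V\subseteq\xx\subseteq\yy$ and $W\subseteq B_\xx$. The norm of $\xx$ is denoted by $\|\cdot\|$. For $x\in\xx$ we have $\|x\|_k\leq\|x\|$ and $\|x\|_k\leq8^k\|x\|_\yy$. Consequently
\begin{equation} \label{epk}
\|x\|_\yy\leq3\|x\| \quad\text{and}\quad \|P_kx\|\leq8^{k+1}\|x\|_\yy.
\end{equation}
Moreover, writing $|g|_W=\sup_{x\in W}|g(x)|$ for $g\in\yy^*$, we have
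\begin{equation} \label{emain}
|g(x)|\leq\big(2^k|g|_W+8^{-k}\|g\|_{\yy^*}\big)\|x\| \qquad (x\in\xx,\ k\in\nn).
\end{equation}

\begin{lem} \label{lss}
The inclusion of $\xx$ into $\yy$ is strictly singular.
\end{lem}

\begin{proof}
Call a sequence in $\yy^*$ \textit{tame} if there is $C$ such that each of its subsequences $(g_j)$ satisfies $\ex|\sum_{j\leq N}\ee_jg_j|_W\leq CN^{2/3}$ for all $N$. Finite sums of tame sequences are tame. We first show that every sequence in $\kk$ has a tame subsequence.

By Ramsey's theorem, a sequence in $\kk_0$ has a subsequence $(g_j)$ of one of the following types.
\begin{enumerate}
\item[(a)] It is constant. Then it is tame, since $\ex|\sum_{j\leq N}\ee_j|\leq\sqrt N$.
\item[(b)] Its terms are supported on pairwise distinct cells. Then H\"older's inequality gives $\sum_{j\leq N}|g_j(x)|\leq N^{2/3}$ for every generator $x$.
\item[(c)] We have $g_j=\nu_{i,l}^{B,r_j}$, where the $r_j$ are pairwise incomparable or form an increasing chain. For every basis vector $e$ the set $\{j:g_j(e)\neq 0\}$ is then a singleton or an initial interval of $\nn$. Hence $|\sum_{j\leq N}\ee_jg_j|_W\leq\max_{m\leq N}|\sum_{j\leq m}\ee_j|$. By Doob's inequality, this maximum has average at most $2\sqrt N$.
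\end{enumerate}
Each type passes to subsequences, so $(g_j)$ is tame. Next consider a sequence in $\kk_1$, with index sets $F_j\in\sss_\xi$. By compactness, we may assume that $F_j$ is the disjoint union of a fixed finite set $F$ and a set $F_j'$, where the sets $F_j'$ are pairwise disjoint. The sums over $F'_j$ form a tame sequence, because each generator is annihilated by all but at most one of them. The case of $\kk_0$, applied once for each $i\in F$, takes care of the sums over $F$.

Now suppose that the two norms are equivalent on some subspace of $\xx$. This subspace contains $c_0$. So there are $x_j\in\xx$, $g_j\in\kk$ and $K>0$ such that $g_j(x_j)=1$ and $\|\sum_{j\in F}\pm x_j\|\leq K$ for every finite set $F$. We may assume that $(g_j)$ is tame. By (\ref{emain}),
\[ N=\ex\Big(\sum_{j\leq N}\ee_jg_j\Big)\Big(\sum_{j\leq N}\ee_jx_j\Big)\leq K\big(2^kCN^{2/3}+8^{-k}N\big) \]
for all $k$ and $N$. This fails if $8^k\geq2K$ and $N$ is large.
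\end{proof}

\begin{lem} \label{lhi}
The space $\xx$ is HI and has separable dual. If $G$ is given by \textup{(\ref{eks})}, then $\xx$ is reflexive.
\end{lem}

\begin{proof}
By (\ref{epk}) and Lemma \ref{lss}, each $P_k$ is strictly singular on $\xx$. Given two subspaces of $\xx$, we can therefore choose unit vectors $x_j$, alternately from the first and from the second, so that $(x_j)$ is equivalent to a block sequence of $\zz$. The closed span of $(x_j)$ is HI. Hence the two subspaces do not form a topological direct sum.

The spaces $J_k(\yy)$ have separable duals and form a shrinking decomposition of their closed span, which contains $\xx$. So $\xx^*$ is separable.

Assume (\ref{eks}). Then every cell is finite, and so every $g\in\kk$ depends on finitely many coordinates. A sequence of generators has a subsequence which consists of generators of one kind and converges coordinatewise. The limit has at most one non-zero coordinate in each cell, its coordinates are in $\ell_3$, and its $u$-coordinates involve at most one index $i$. For finitely supported vectors of this shape the norm of $\yy$ is at most the largest modulus of a coordinate. Hence the limit is a member of $\yy$. The subsequence is bounded and converges to it pointwise on $\kk$, and so weakly. By Krein's theorem, $W$ is relatively weakly compact in $\yy$. By Grothendieck's lemma the same holds for $B_\xx$, which is contained in the closure of $2^kW+8^{-k}B_\yy$ for every $k$.

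We finish as in \cite{DFJP,AF}. A sequence in $B_\xx$ has a subsequence converging weakly in $\yy$ to some $y$. The partial sums of $\sum_kJ_ky$ have norm at most $1$, so this series converges by bounded completeness. Since the decomposition is shrinking, the subsequence converges weakly in $\zz$ to the sum of the series. Thus $\xx$ is reflexive.
\end{proof}

\subsection{Sequences attached to a point}

\begin{defn}
Let $\gamma\in\Delta$. A sequence $(v_n)$ in $\xx$ is a \emph{$\gamma$-sequence} if there is $K$ such that $\|\sum_{n\in F}\pm v_n\|\leq KN_s^{1/2}$ for every non-empty finite $s\sqsubseteq\gamma$, every $F$ with $|F|\leq N_s$ and all signs.
\end{defn}

By (G1), the sequence $(u_{i,n}(\gamma))_n$ is a $\gamma$-sequence with $K=1$ for every $i$. Subsequences of $\gamma$-sequences are $\gamma$-sequences, and so are their images under operators between subspaces of $\xx$. Every $\gamma$-sequence is weakly null, because the numbers $N_s$ with $s\sqsubseteq\gamma$ are unbounded.

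\begin{lem} \label{lkey}
Let $(v_n)$ be a $\gamma$-sequence and let $(g_n)$ be a bounded sequence in $\yy^*$. Suppose that for infinitely many $s\sqsubseteq\gamma$ we have
\[ \sum_{n\leq N_s}|g_n(x)|\leq N_s^{1/8} \quad\text{for every generator } x. \]
Then $\inf_n|g_n(v_n)|=0$.
\end{lem}

\begin{proof}
Otherwise we may assume that $g_n(v_n)\geq c>0$ and $\|g_n\|_{\yy^*}\leq C$ for all $n$. Take $s$ as in the hypothesis and write $N=N_s=16^k$. By (\ref{emain}),
\[ cN\leq\ex\Big(\sum_{n\leq N}\ee_ng_n\Big)\Big(\sum_{n\leq N}\ee_nv_n\Big)
\leq\big(N^{1/4}N^{1/8}+N^{-3/4}CN\big)KN^{1/2}. \]
The right-hand side is $O(N^{7/8})$, and $N$ can be arbitrarily large. This is a contradiction.
\end{proof}

\begin{cor} \label{cxi}
Let $(v_n)$ be a $\gamma$-sequence such that $\lim_n\sup_l|a_{i,l}(v_n)|=0$ for every $i$. Then $|v_n|_\xi\to0$.
\end{cor}

\begin{proof}
Suppose not. Any fixed finite set of indices $i$ contributes arbitrarily little to $|v_n|_\xi$ when $n$ is large. So, passing to a subsequence, we find $g_n\in\kk_1$ with pairwise disjoint index sets such that $\inf_n|g_n(v_n)|>0$. But then $\sum_n|g_n(x)|\leq1$ for every generator $x$, which contradicts Lemma \ref{lkey}.
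\end{proof}


\section{Proof of Theorem \ref{t4}}

Let $\xx$ be the space constructed from $E$ in \S 5. In view of Lemma \ref{lhi}, it remains to define the subspaces $X_\alpha$ and to verify (i) and (ii). For every cell $(i,l)$ and every $l$-set $A\subseteq\Delta$ consider the functional
\[ \varphi_{i,l}^A=\mu_{i,l}^A+\nu_{i,l}^{\Delta\times A\times\Delta}-\nu_{i,l}^{A\times\Delta\times\Delta}. \]
It vanishes on the other cells, and on the basis vectors of the cell $(i,l)$ its values are
\begin{equation} \label{ephi}
\varphi_{i,l}^A\big(u_{i,l}(\gamma)\big)=\mathbf{1}_A(\gamma), \qquad
\varphi_{i,l}^A\big(w_{i,l}(\alpha,\beta,z)\big)=\mathbf{1}_A(\beta)-\mathbf{1}_A(\alpha).
\end{equation}
Note that $\varphi_{i,l}^\Delta=a_{i,l}$. Let $M\subseteq\xx$ be the common kernel of all the functionals $\varphi_{i,l}^A$, and define
\[ X_\alpha=\overline{\mathrm{span}}\big(M\cup\{u_{i,l}(\alpha):i,l\in\nn\}\big)\subseteq\xx. \]
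The map $\alpha\mapsto X_\alpha$ is Borel, since $X_\alpha$ is the closed span of a sequence of vectors which depend continuously on $\alpha$. By checking on the spanning set we see that
\begin{equation} \label{ebd}
\varphi_{i,l}^A(x)=\mathbf{1}_A(\alpha)\,a_{i,l}(x) \quad\text{for every } x\in X_\alpha.
\end{equation}

\subsection{If $(\alpha,\beta)\in E$, then $X_\alpha$ and $X_\beta$ are isomorphic}

\begin{claim} \label{clp}
For every $p>8/3$ the map $x\mapsto(a_{i,l}(x))$ is bounded from $\xx$ to $\ell_p(\nn^2)$.
\end{claim}

\begin{proof}
Let $g$ be a sum of $n$ distinct functionals $a_{i,l}$ with arbitrary signs. Then $|g|_W\leq\sqrt n$ and $\|g\|_{\yy^*}\leq n$. Choose $k\in\nn$ with $16^{k-1}\leq\sqrt n<16^k$. By (\ref{emain}), we have $|g(x)|\leq3n^{5/8}\|x\|$. Hence among any $n$ of the numbers $|a_{i,l}(x)|$ there is one which is at most $3n^{-3/8}\|x\|$. The claim follows.
\end{proof}

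Let $(\alpha,\beta)\in E$ and choose $\tau=(\alpha,\beta,z)\in G$. Put $e_{i,l}=w_{i,l}(\tau)$ when this vector is non-zero, and $e_{i,l}=u_{i,l}(\beta)-u_{i,l}(\alpha)$ for the finitely many remaining cells. By (G2), the map $(c_{i,l})\mapsto\sum c_{i,l}e_{i,l}$ is bounded from $\ell_3(\nn^2)$ to $\xx$. By Claim \ref{clp}, the formula
\[ Sx=\sum_{i,l}a_{i,l}(x)\,e_{i,l} \]
defines an operator on $\xx$ which factors through the inclusion of $\ell_p$ into $\ell_3$ for $8/3<p<3$. So $S$ is finitely strictly singular.

All the functionals $a_{i,l}$ vanish on $M$ and on all the vectors $e_{i',l'}$. Therefore $S$ vanishes on $M$ and $S^2=0$. In particular, $I+S$ is invertible with inverse $I-S$. By (\ref{ephi}), we have $u_{i,l}(\alpha)+e_{i,l}-u_{i,l}(\beta)\in M$. This means that
\[ (I+S)u_{i,l}(\alpha)\in u_{i,l}(\beta)+M \quad\text{and}\quad (I-S)u_{i,l}(\beta)\in u_{i,l}(\alpha)+M. \]
Hence $(I+S)(X_\alpha)\subseteq X_\beta$ and $(I-S)(X_\beta)\subseteq X_\alpha$. Part (i) is proved.

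\subsection{If $\llll(X_\gamma,X_\alpha)\neq\sss\sss(X_\gamma,X_\alpha)$, then $(\gamma,\alpha)\in E$}

Let $U:X_\gamma\to X_\alpha$ be an operator which is not strictly singular.

\begin{claim} \label{cmass}
There are a $\gamma$-sequence $(v_n)$ in $X_\alpha$, an index $i$, a strictly increasing sequence $(l_n)$ and a real $c\neq0$ such that $a_{i,l_n}(v_n)\to c$.
\end{claim}

\begin{proof}
For each $j$ the sequence $(Uu_{j,n}(\gamma))_n$ is a $\gamma$-sequence in $X_\alpha$. Suppose that all of these sequences satisfy the hypothesis of Corollary \ref{cxi}. By Facts \ref{fhi} and \ref{fpsi}, the operator $U$ satisfies (\ref{epsi}) for some $m$ and some $x_1^*,\dots,x_m^*\in X_\gamma^*$. Since $(u_{j,n}(\gamma))_n$ is weakly null, we can choose $n_j$ so that the vectors $b_j=u_{j,n_j}(\gamma)$ and $x_j=Ub_j$ satisfy
\[ |x_j|_\xi\leq2^{-j} \quad\text{and}\quad \sum_{p=1}^m|x_p^*(b_j)|\leq\frac1{6m}. \]
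The sequences $(b_j)$ and $(x_j)$ are bounded. Let $F\in\sss_\xi$. Using the functionals $\sum_{j\in F}\pm a_{j,n_j}\in\kk_1$ and (\ref{epk}), we get $\|\sum_{j\in F}c_jb_j\|\geq\frac13\sum_{j\in F}|c_j|$. Hence, by (\ref{epsi}),
\[ \Big\|\sum_{j\in F}c_jx_j\Big\|\geq\frac1{6m}\sum_{j\in F}|c_j|. \]
By (\ref{epk}), the second inequality in (\ref{eord}) holds with $y_j=Qx_j$. This contradicts the choice of $\xi$.

So there are a $\gamma$-sequence $(v_n)$ in $X_\alpha$, an index $i$ and integers $l_n$ such that $a_{i,l_n}(v_n)$ converges to a non-zero limit. As $(v_n)$ is weakly null, we have $l_n\to\infty$. It remains to pass to a subsequence.
\end{proof}

Fix $(v_n)$, $i$, $(l_n)$ and $c$ as in Claim \ref{cmass}. A given clopen set is an $l_n$-set for all large $n$, and below we consider only such $n$.

\begin{claim} \label{cmu}
For every clopen $A\subseteq\Delta$ we have $\mu_{i,l_n}^A(v_n)\to c\,\mathbf{1}_A(\gamma)$.
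\end{claim}

\begin{proof}
Since $\mu_{i,l}^A+\mu_{i,l}^{\Delta\setminus A}=a_{i,l}$, we may assume that $\gamma\notin A$. Let $g_n=\mu_{i,l_n}^A$. If the claim fails, we may pass to a subsequence and assume that $\inf_n|g_n(v_n)|>0$. Let $s\sqsubseteq\gamma$ be so long that $[s]\cap A=\varnothing$. The functionals $g_n$ vanish on the generators of the second kind and on those with label $s$. If $x$ is a generator with label $s'\neq s$, then, since the $l_n$ are distinct,
\[ \sum_{n\leq N_s}|g_n(x)|\leq N_{s'}^{-1/2}\min\{N_s,N_{s'}\}\leq N_s^{1/8}. \]
This contradicts Lemma \ref{lkey}.
\end{proof}

After passing to a further subsequence, we may assume that the limit
\[ \nu(B)=\lim_n\nu_{i,l_n}^B(v_n) \]
exists for every clopen $B\subseteq\Delta^3$. The set function $\nu$ is finitely additive and is bounded by $\sup_n\|v_n\|_\yy$. So it extends to a finite signed Borel measure on $\Delta^3$, which we also denote by $\nu$.

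\begin{claim} \label{cnu}
The measure $\nu$ is concentrated on $G$.
\end{claim}

\begin{proof}
If a clopen set $B$ misses $G$, then $\nu_{i,l_n}^B=0$. Thus $\nu$ is concentrated on the closure of $G$. The third component of every point of $\overline G\setminus G$ is eventually zero, and there are only countably many such sequences. So it is enough to fix an eventually zero $z_0\in\Delta$ and a clopen $B\subseteq\Delta^2$, and to show that $\theta=\nu(B\times\{z_0\})$ is zero.

Suppose that $\theta\neq0$. We consider only those $n$ for which $B\times\Delta$ is an $l_n$-set and $l_n$ exceeds the number of $1$'s in $z_0$. Put
\[ \psi_{n,m}=\nu_{i,l_n}^{B\times\Delta,\,z_0|m}. \]
If $m\leq l_n$, then $\psi_{n,m}=\nu_{i,l_n}^{B\times[z_0|m]}$. Hence $\lim_m\lim_n\psi_{n,m}(v_n)=\theta$. On the other hand, for fixed $n$ the functionals $\psi_{n,m}$ are bounded in $\yy^*$ and tend to $0$ pointwise on $V$, so that $\lim_m\psi_{n,m}(v_n)=0$. Choosing $m_1,n_1,m_2,n_2,\dots$ in this order, we obtain strictly increasing sequences $(m_j)$ and $(n_j)$ with
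\[ |\psi_{n_j,m_j}(v_{n_j})|>\frac{|\theta|}2 \quad\text{and}\quad |\psi_{n_j,m_{j+1}}(v_{n_j})|<\frac{|\theta|}4. \]
The functionals $g_j=\psi_{n_j,m_j}-\psi_{n_j,m_{j+1}}$ have norm at most $2$ in $\yy^*$ and satisfy $|g_j(v_{n_j})|\geq|\theta|/4$.

They vanish on the generators of the first kind. Let $x$ be a generator of the second kind, built from a point of $G$ with third component $z$. The sequence $z[l_{n_j}]$ has too many $1$'s to be an initial segment of $z_0$. Therefore $z_0|m\sqsubseteq z[l_{n_j}]$ if and only if $z_0|m\sqsubseteq z$. It follows that $g_j(x)\neq0$ only if $z$ extends $z_0|m_j$ but not $z_0|m_{j+1}$, and this happens for at most one $j$. Hence $\sum_j|g_j(x)|\leq1$, which contradicts Lemma \ref{lkey}.
\end{proof}

We now apply (\ref{ebd}) to $v_n$ in the cell $(i,l_n)$ and let $n\to\infty$. By Claim \ref{cmu},
\begin{equation} \label{eflow}
c\,\mathbf{1}_A(\gamma)+\nu(\Delta\times A\times\Delta)-\nu(A\times\Delta\times\Delta)=c\,\mathbf{1}_A(\alpha)
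\end{equation}
for every clopen $A\subseteq\Delta$. Each term is a finite signed measure as a function of $A$. So (\ref{eflow}) holds for every Borel set $A$, and then for every universally measurable set $A$.

Take for $A$ the $E$-class of $\alpha$. It is analytic, and hence universally measurable. Since $G$ projects into $E$ and $A$ is $E$-invariant, we have
\[ G\cap(\Delta\times A\times\Delta)=G\cap(A\times\Delta\times\Delta). \]
By Claim \ref{cnu}, the two terms of (\ref{eflow}) which involve $\nu$ cancel. As $c\neq0$, we conclude that $\gamma\in A$; that is, $(\gamma,\alpha)\in E$. This establishes part (ii), and Theorem \ref{t4} is proved.


\end{document}
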